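\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}

\title[Euler-Poincar\'e equations for graded group actions]{A Short Proof Of The
Integrated Euler-Poincar\'e Equations For Graded Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a graded group with a right-invariant sub-Riemannian metric acts on a Banach
manifold of shapes, the normal Hamiltonian flow exists for all times and is driven by a
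curve in the group that depends only on the initial momentum. This is the main theorem of
the graded group action framework of Pierron and Trouv\'e. We give a short, self-contained
proof with no additional hypothesis. We solve the equation on the group first, and obtain
the Hamiltonian trajectory by letting the solution act on the initial covector. The
transport of the momentum then follows from the chain rule, and neither a lifting theorem
nor an estimate on the covector is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Orbit models compare shapes by letting a group of deformations act on them and measuring
the cost of a deformation with a right-invariant metric. Their geodesics are computed by
shooting from an initial covector, and the method rests on a conservation law: the
momentum of a geodesic is carried along by the coadjoint action of the deformation. For
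groups of diffeomorphisms this is classical \cite{MTY,Younes,AT,Arg}. Pierron and Trouv\'e
\cite{PT} extended it to their graded group action (GGA) framework, which also covers
multiscale products of diffeomorphism groups and semidirect products with Lie groups
\cite{MP}. Their main result says that the Hamiltonian flow on a shape space is global and
is driven by the solution of an autonomous equation on the group, an equation which sees
the shape space only through the initial momentum.

Theirs is the only proof we know at this level of generality. It starts from a local
Hamiltonian trajectory, studies the regularity of its momentum, and lifts it to the group
with an existence theorem for time-dependent right-invariant fields. The trajectory is
extended to all times by one estimate in the group and a second one in the cotangent
bundle. The conservation law is then obtained by computing a mixed second derivative of
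the action in two ways. The autonomous equation on the group comes last.

In this paper we prove the same statements in the opposite order. After setting out the
hypotheses (Section~\ref{sec:setting}), we solve the equation on the group and move the
initial covector by the cotangent lift of the solution (Section~\ref{sec:EP}). The
resulting curve comes with its lift, has the required momentum by the chain rule, and
exists as long as the curve in the group does. One differentiation under an integral sign
shows that it is the Hamiltonian trajectory.

The ideas behind this plan are not ours. For finite-dimensional Lie groups it is a form of
the method of Guillemin and Sternberg for collective Hamiltonians \cite{GS} (see also
\cite[Chapter~12]{MR}). Cotangent lifts are used to describe shape geodesics in \cite{TV},
and the integrated Euler-Poincar\'e equation is solved directly for diffeomorphisms of
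Euclidean domains in \cite{Younes}. Our contribution is to show that the plan goes through
with the limited regularity of a graded group, where the tangent space at the identity
need not be a Lie algebra and the action on the cotangent bundle need not be
differentiable.

\section{Graded groups acting on shape spaces}\label{sec:setting}

\subsection{Regularity conditions}

Manifolds are smooth, Hausdorff and modelled on Banach spaces, and $C^l$ is meant in the
sense of Fr\'echet. Spaces $\cL(Y,Z)$ of bounded operators carry the operator norm, and
Lipschitz conditions are read in charts. Besides the chain rule and the mean value
inequality, we use three facts of calculus \cite[Chapters~VIII and~X]{Dieu}.
\begin{itemize}[leftmargin=*]
\item Inversion is smooth on the open set of isomorphisms in $\cL(Y,Z)$.
\item If $f(\tau,x)$ and $\partial_xf(\tau,x)$ are continuous, then
$\int_s^tf(\tau,x)\,d\tau$ can be differentiated in $x$ under the integral sign.
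\item (Picard-Lindel\"of.) Let a continuous time-dependent vector field be locally
Lipschitz in space, locally uniformly in time. Each initial condition determines a maximal
$C^1$ integral curve, defined on an open interval, and every integral curve with that
initial condition is a restriction of it.
\end{itemize}

Let $(G^j)_j$ be a sequence of groups, each of which is a manifold. We write $L_g$ and
$R_g$ for left and right translations, $\fg^j=T_eG^j$, and $v\cdot g=T_eR_g(v)$. Fix an
index $k$ (called $k_0$ in \cite{PT}), a left action of $G^k$ on a manifold $\Q$, and a
Hilbert space $V$ continuously embedded in $\fg^{k+2}$.

\begin{defi}[Standing assumptions]\label{def:gga}
We require the following, for all $j$ and all $l\geq1$.
\begin{description}[leftmargin=*]
\item[(G.1)] The groups are nested, and each inclusion $G^{j+1}\to G^j$ is a smooth
homomorphism.
\item[(G.3)] Right translations of $G^j$ are smooth, and the product
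$G^{j+l}\times G^j\to G^j$ is $C^l$.
\item[(G.4)] The map $(v,g)\mapsto v\cdot g$ is $C^l$ from $\fg^{j+l}\times G^j$ to $TG^j$.
\item[(G.5)] The map $(g,w)\mapsto T_eL_g(w)$ is $C^1$ from $G^{j+1}\times\fg^j$ to $TG^j$.
\item[(S.2)] Each orbit map $A_q:G^k\to\Q$, $g\mapsto g\cdot q$, is smooth. We put
$\xi_q=T_eA_q$ and $\xi(v,q)=\xi_q(v)$.
\item[(S.3)] The action $G^{k+l}\times\Q\to\Q$ and the map
$\xi:\fg^{k+l}\times\Q\to T\Q$ are $C^l$.
\end{description}
\end{defi}

Vectors of $\fg^{j+1}$ are regarded as vectors of $\fg^j$ through the tangent map of the
inclusion. Since the inclusion commutes with right translations, this is compatible with
the notation $v\cdot g$.

\begin{rem}
These conditions are part of the (GGA) hypotheses of \cite{PT}, whose labels we keep. The
missing labels (G.2) and (S.1) concern the regularity of inversion and the joint
continuity of the action of $G^k$. We shall not use them.
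\end{rem}

\subsection{Cotangent lift and momentum map}

Let $g\in G^{k+1}$. By (G.3) and (S.3), applied to $g$ and $g^{-1}$, the maps
$L_g:G^k\to G^k$ and $a_g:\Q\to\Q$, $q\mapsto g\cdot q$, are $C^1$ diffeomorphisms. In
particular $x\mapsto gxg^{-1}$ is $C^1$ on $G^k$. Its derivative at $e$ is denoted by
$\Ad_g$, and we put $\Ad_g^*m=m\circ\Ad_g$ for $m\in(\fg^k)^*$. For $(q,p)\in T^*\Q$, the
\emph{cotangent lift} of $g$ and the \emph{momentum map} are given by
\[
g\cdot(q,p)=\bigl(g\cdot q,\ p\circ(T_qa_g)^{-1}\bigr),
\qquad
m_\Q(q,p)=p\circ\xi_q\in(\fg^k)^*.
\]

\begin{prop}[Equivariance]\label{prop:equi}
For $g\in G^{k+1}$ and $z\in T^*\Q$, we have $m_\Q(g\cdot z)=\Ad_{g^{-1}}^*m_\Q(z)$.
\end{prop}

\begin{proof}
Write $z=(q,p)$. Both sides of $g^{-1}\cdot(x\cdot(g\cdot q))=(g^{-1}xg)\cdot q$ are $C^1$
in $x\in G^k$. Differentiating at $x=e$ gives
$(T_qa_g)^{-1}\circ\xi_{g\cdot q}=\xi_q\circ\Ad_{g^{-1}}$. Now compose with $p$.
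\end{proof}

\subsection{Hamiltonian equations}

Let $K_V:(\fg^k)^*\to V$ be the bounded operator defined by
$\langle K_Vm,v\rangle_V=(m\,|\,v)$ for all $v\in V$. The optimal control and the reduced
Hamiltonian are
\[
u_\Q(q,p)=K_Vm_\Q(q,p),\qquad
h(q,p)=\max_{v\in V}\Bigl[(p\,|\,\xi_qv)-\tfrac12|v|_V^2\Bigr]=\tfrac12|u_\Q(q,p)|_V^2 .
\]
In the canonical charts of $T^*\Q$, the Hamiltonian equations read
\begin{equation}\label{eq:ham}
\dot q=\partial_ph(q,p),\qquad \dot p=-\partial_qh(q,p).
\end{equation}

\begin{prop}[Form of the equations]\label{prop:ham}
The function $h$ is $C^1$, and \eqref{eq:ham} is the system
\begin{equation}\label{eq:control}
\dot q=\xi(u,q),\qquad \dot p=-p\circ\partial_q\xi(u,q)
\end{equation}
with $u=u_\Q(q,p)$. Its right-hand side is $C^1$, and $h$ is constant along its solutions.
\end{prop}

\begin{proof}
Take a chart of $\Q$ with model space $E$. By (S.3), $\xi$ is $C^2$ on $V\times\Q$. It is
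linear in $v$, so $q\mapsto\xi_q|_V=\partial_v\xi(0,q)\in\cL(V,E)$ is $C^1$. Hence $u_\Q$
and $h$ are $C^1$, and so is the right-hand side of \eqref{eq:control} for $u=u_\Q(q,p)$.
Differentiate $\langle u_\Q(q,p),v\rangle_V=(p\,|\,\xi(v,q))$ with $v$ fixed, then take
$v=u=u_\Q(q,p)$. This gives
\[
dh(\delta q,\delta p)=\langle du_\Q(\delta q,\delta p),u\rangle_V
=(\delta p\,|\,\xi(u,q))+(p\,|\,\partial_q\xi(u,q)\,\delta q),
\]
which identifies \eqref{eq:ham} with \eqref{eq:control}. The two terms cancel when
$(\delta q,\delta p)=(\dot q,\dot p)$.
\end{proof}

\section{Integrated Euler-Poincar\'e equations}\label{sec:EP}

\subsection{Hamiltonian flow and lifted trajectory}

For $m\in(\fg^k)^*$ and $g\in G^{k+1}$, we set
\[
U_m(g)=K_V\Ad_{g^{-1}}^*m\in V,\qquad X_m(g)=U_m(g)\cdot g\in T_gG^{k+1}.
\]
The vector field $X_m$, written $G_m$ in \cite{PT}, does not involve the shape space. The
next three statements are Proposition~5.1, Theorem~5.2 and Corollary~5.4 of \cite{PT}.

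\begin{prop}[Global Hamiltonian flow]\label{prop:global}
For every $z_0\in T^*\Q$, the system \eqref{eq:ham} has a unique solution
$z\in C^1(\R,T^*\Q)$ starting at $z_0$. Any solution starting at $z_0$ on a smaller
interval is a restriction of it.
\end{prop}

\begin{theo}[Lift to the group]\label{theo:main}
Let $z_t=(q_t,p_t)$ solve \eqref{eq:ham} on an interval $I$ containing $0$, and put
$m_t=m_\Q(z_t)$.
\begin{enumerate}
\item There is a unique $g\in C^1(I,G^{k+1})$ with $g_0=e$ and
$\dot g_t=(K_Vm_t)\cdot g_t$. It satisfies $z_t=g_t\cdot z_0$, and in particular
$q_t=g_t\cdot q_0$.
\item For all $t\in I$, we have $m_t=\Ad_{g_t^{-1}}^*m_0$ in $(\fg^k)^*$.
\item The vector field $X_{m_0}$ is locally Lipschitz on $G^{k+1}$, and $g$ is the unique
solution on $I$ of
\begin{equation}\label{eq:group}
\dot g=X_{m_0}(g),\qquad g_0=e.
\end{equation}
\end{enumerate}
\end{theo}

\begin{cor}[Independence of the shape space]\label{cor:indep}
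Let $G^k$ act on $\Q_1$ and $\Q_2$ as in Definition~\ref{def:gga}, with the same space
$V$. For $i=1,2$, let $z^i_t=(q^i_t,p^i_t)$ solve \eqref{eq:ham} on $T^*\Q_i$. If
$m_{\Q_1}(z^1_t)$ and $m_{\Q_2}(z^2_t)$ agree at $t=0$, then they have a common value $m_t$
at every time. Moreover, the unique curve $g$ with $g_0=e$ and
$\dot g_t=(K_Vm_t)\cdot g_t$ satisfies both $q^1_t=g_t\cdot q^1_0$ and
$q^2_t=g_t\cdot q^2_0$.
\end{cor}

\subsection{Proofs of Proposition \ref{prop:global}, Theorem \ref{theo:main} and
Corollary \ref{cor:indep}}

We need two lemmas. The first allows us to solve \eqref{eq:group}.

\begin{lemma}[Regularity of the field]\label{lem:lip}
For every $m\in(\fg^k)^*$, the maps $U_m$ and $X_m$ are locally Lipschitz on $G^{k+1}$.
\end{lemma}

\begin{proof}
If a map $f(x,y)$ between Banach spaces is $C^1$ and linear in $y$, then
$x\mapsto f(x,\cdot)$ is locally Lipschitz in operator norm. Indeed, given $x_0$, there
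are $r,C>0$ such that $\|\partial_xf(x,y)\|\leq C$ for $|x-x_0|<r$ and $|y|\leq r$. The
mean value inequality then gives the Lipschitz constant $C/r$ on the ball $|x-x_0|<r$.

Near a point of $G^{k+1}$, trivialize $TG^k$ by a chart of $G^k$ with model space $B$. By
(G.1), (G.4), (G.5) and the observation just made, the operators
\[
\lambda(g)=T_eL_g\in\cL(\fg^k,B),\qquad \rho(g)=T_eR_g|_V\in\cL(V,B)
\]
are locally Lipschitz functions of $g\in G^{k+1}$. The first is invertible, and
\[
\Ad_{g^{-1}}|_V=T_gL_{g^{-1}}\circ T_eR_g|_V=\lambda(g)^{-1}\rho(g).
\]
Inversion and composition of operators are smooth, so $U_m$ is locally Lipschitz. So is
$X_m$, because $(v,g)\mapsto v\cdot g$ is $C^1$ from $V\times G^{k+1}$ to $TG^{k+1}$ by
(G.4).
\end{proof}

The second lemma is the variational equation of a flow, written for covectors.

\begin{lemma}[Transport of covectors]\label{lem:transport}
Let $J$ be an open interval, and let $u\in C(J,V)$ and $g\in C^1(J,G^{k+1})$ satisfy
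$\dot g_t=u_t\cdot g_t$. For every $(\bar q,\bar p)\in T^*\Q$, the curve
$(q_t,p_t)=g_t\cdot(\bar q,\bar p)$ is $C^1$ and solves \eqref{eq:control} with $u=u_t$.
\end{lemma}

\begin{proof}
The map $F(t,x)=g_t\cdot x$ is $C^1$ on $J\times\Q$ by (S.3). Since
$A_x\circ R_g=A_{g\cdot x}$, it satisfies $\partial_tF(t,x)=\xi(u_t,F(t,x))$. At $x=\bar q$
this is the equation for $q_t$.

Fix $s\in J$ and charts around $\bar q$ and $q_s$. For $(t,x)$ near $(s,\bar q)$,
\[
F(t,x)=F(s,x)+\int_s^t\xi(u_\tau,F(\tau,x))\,d\tau .
\]
The integrand and its derivative in $x$ are continuous, as $\xi$ and $F$ are $C^1$.
Differentiating at $x=\bar q$, we find that the isomorphisms
$D_t=\partial_xF(t,\bar q)=T_{\bar q}a_{g_t}$ satisfy
\[
D_t=D_s+\int_s^t\partial_q\xi(u_\tau,q_\tau)\,D_\tau\,d\tau .
\]
Thus $D$ is $C^1$ in operator norm, with $\dot D_t=\partial_q\xi(u_t,q_t)D_t$. Therefore
$p_t=\bar p\circ D_t^{-1}$ is $C^1$, and
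\[
\dot p_t=-\bar p\circ D_t^{-1}\dot D_tD_t^{-1}=-p_t\circ\partial_q\xi(u_t,q_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the three statements]
Fix $z_0\in T^*\Q$ and put $m_0=m_\Q(z_0)$. By Lemma~\ref{lem:lip}, equation
\eqref{eq:group} has a maximal solution $g\in C^1(J,G^{k+1})$, with $J=(a,b)$. Define
\[
u_t=U_{m_0}(g_t),\qquad z_t=g_t\cdot z_0 .
\]

\emph{Step 1: $z$ solves the Hamiltonian equations.} The control $u$ is continuous and
$\dot g_t=u_t\cdot g_t$. By Lemma~\ref{lem:transport}, $z$ is $C^1$ and solves
\eqref{eq:control} with this control. By Proposition~\ref{prop:equi},
\begin{equation}\label{eq:mom}
m_\Q(z_t)=\Ad_{g_t^{-1}}^*m_0,\qquad\text{hence}\qquad u_\Q(z_t)=u_t .
\end{equation}
Proposition~\ref{prop:ham} now shows that $z$ solves \eqref{eq:ham}, and that
$|u_t|_V^2=2h(z_t)$ is constant.

\smallskip
\emph{Step 2: $g$ is defined for all times.} The map $(v,x)\mapsto v\cdot x$ is continuous
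on $V\times G^{k+1}$ and linear in $v$. So there are a constant $C$ and a chart of
$G^{k+1}$ centred at $e$, with image the ball $|x|<r$, in which $|v\cdot x|\leq C|v|_V$.
Put $M=C|u_0|_V$.

Suppose that $b<\infty$, and choose $s\in J$ with $M(b-s)<r$. Right translations are
smooth, so $x_t=g_tg_s^{-1}$ satisfies $\dot x_t=u_t\cdot x_t$ and $x_s=e$. Let
$[s,c)\subset[s,b)$ be the largest interval on which $x_t$ stays in the chart. There
$x_t$ is $M$-Lipschitz, so as $t\to c$ it has a limit of norm at most $M(b-s)<r$. If
$c<b$, this limit is $x_c$, which then lies in the chart, contrary to the choice of $c$.
Hence $c=b$, and $g_t=x_tg_s$ converges in $G^{k+1}$ as $t\to b$. The integral curve of
$X_{m_0}$ through the limit extends $g$ beyond $b$, a contradiction. Thus $b=+\infty$, and
in the same way $a=-\infty$.

\smallskip
\emph{Step 3: uniqueness.} The right-hand side of \eqref{eq:ham} is $C^1$, so every
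solution starting at $z_0$ is a restriction of $z$. This proves
Proposition~\ref{prop:global}. The trajectory in Theorem~\ref{theo:main} is therefore $z$,
and its three assertions follow from the definition of $g$, from \eqref{eq:mom} and from
Lemma~\ref{lem:lip}. The uniqueness in (1) holds because $(t,x)\mapsto u_t\cdot x$
satisfies the Picard-Lindel\"of conditions on $G^{k+1}$, by (G.4) and the continuity of
$u$. Finally, the two trajectories of Corollary~\ref{cor:indep} lead to the same equation
\eqref{eq:group}. They have the same lift by (3), hence the same momentum by (2).
\end{proof}

\begin{rem}
The arguments for Lemma~\ref{lem:lip} and Step~2 are essentially those of
\cite[Proposition~2.3, Lemma~5.11 and the first part of Lemma~5.9]{PT}. The simplification
lies in what Proposition~\ref{prop:equi} and Lemma~\ref{lem:transport} replace:
\begin{itemize}[leftmargin=*]
\item the evolution theorem for integrable controls \cite[Proposition~2.6]{PT};
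\item the regularity of the momentum and the construction of the lift
\cite[Lemmas~5.7 and~5.8]{PT};
\item the Gronwall estimate on the covector \cite[second part of Lemma~5.9]{PT};
\item the second-order computation of the conservation law \cite[Lemma~5.10]{PT}.
\end{itemize}
For Sobolev diffeomorphisms, Arguill\`ere \cite[Section~1.3]{Arg} passes from the momentum
back to the covector by means of Lie brackets and the density of one Sobolev space in the
next. Such a density is not assumed for graded groups, and Lemma~\ref{lem:transport} needs
neither ingredient.
\end{rem}

\begin{rem}
Every field $X_m$ is complete. Indeed, by (G.3) and (G.4), the action of $G^k$ on itself
satisfies (S.2) and (S.3), and the covector $(e,m)\in T^*G^k$ has momentum $m$. Steps~1
and~2 then apply to any maximal integral curve of $X_m$, since they do not use $g_0=e$.
\end{rem}

\section{Conclusion}

For a graded group action, the Hamiltonian flow is given by the formula
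\[
(q_t,p_t)=\bigl(g_t\cdot q_0,\ p_0\circ(T_{q_0}a_{g_t})^{-1}\bigr),
\]
where $g$ solves one locally Lipschitz equation on the group. Taking this formula as the
starting point yields global existence, the transport of the momentum and the independence
of the shape space in a single argument. The group action is differentiated only once, and
the momentum is never differentiated along the trajectory.

\end{document}
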